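\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}

\begin{document}

\noindent{\bf \Large Lie point symmetries of ODEs of arbitrary order with the Painlev\'e property}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A group classification is given for ordinary differential equations (ODEs) of any order $n\ge3$ that have the Painlev\'e property, are polynomial in the derivatives and are rational in the unknown function. Such an ODE is either linearizable, or its Lie point symmetry algebra has dimension at most $4$ and belongs to a short list independent of $n$. The bound is sharp. For nonlinear polynomial ODEs the bound is $3$ and the only nonsolvable algebra is $sl(2)$. When it occurs, all solutions are rational in suitable variables and form a Fano manifold with the Betti numbers of projective space. We list these equations for $n\le5$, and for all $n$ under either of two conditions on the resonances. Two fifth order equations appear, related to $G_2$ and to the spinor tenfold.
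\end{abstract}

\section{Introduction}

A nonlinear ODE can be studied through its symmetries or through the singularities of its solutions. Levi, Sekera and Winternitz \cite{LSW} compared the two approaches. They computed the point symmetries of the $50$ Painlev\'e--Gambier classes, and found that among the six Painlev\'e equations only special cases of $P_{III}$, $P_V$ and $P_{VI}$ have any. In orders $3$, $4$ and $5$ they treated individual examples, and met only translations and dilations.

Higher order equations with the Painlev\'e property are far from being classified. The aim of this article is to show that their symmetry algebras can nevertheless be classified, in all orders at once. We work over $\mathbb C$ and consider
\begin{equation}\label{ode}
y^{(n)}=R(x,y,y',\dots,y^{(n-1)}),\qquad n\ge3,
\end{equation}
where $R$ is a polynomial in $y',\dots,y^{(n-1)}$ whose coefficients are rational in $y$ and holomorphic for $x$ in a disc $\Delta$. This is the higher order analogue of the Painlev\'e--Gambier form, and every higher order example in \cite{LSW} has this form. We say that \eqref{ode} has the {\it Painlev\'e property} if every local solution extends to a meromorphic function on $\Delta$.

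The monomial $\prod_j (y^{(j)})^{\alpha_j}$ has {\it weight} $w=\sum j\alpha_j$ and {\it degree} $d=\sum\alpha_j$. If $R$ is a nonlinear polynomial in all of $y,\dots,y^{(n-1)}$, its {\it Bureau number} is
\[
B=\min\frac{n-w}{d-1},
\]
taken over the monomials of $R$ with $d\ge2$. We shall use the following result \cite[Theorem 4]{S1}, restated in \cite[Section 2]{S2}.

\begin{theorem}[Sobolevskii]\label{sob}
If the solutions of a nonlinear polynomial ODE are single valued near all their movable singularities, then $B=1$ or $B=2$.
\end{theorem}

Some equations with the symmetry algebra $sl(2)$ are well known. They include the Chazy equations \cite{Chazy,CO,G} and the Riccati chain \cite{ALM}. Higher order invariant analogues of the Chazy equation were constructed in \cite{BB}. We know of no earlier group classification of \eqref{ode} under the Painlev\'e property.

Section 2 contains the classification. Section 3 treats the polynomial equations with nonsolvable symmetry algebra. The Appendix proves that the equations found there do have the Painlev\'e property.

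\section{The symmetry algebras}

A vector field $\hat X=\xi(x,y)\pa_x+\phi(x,y)\pa_y$ is a symmetry of \eqref{ode} if it satisfies the determining equation
\begin{equation}\label{det}
\phi^{[n]}=\xi R_x+\phi R_y+\sum_{j=1}^{n-1}\phi^{[j]}R_j,\qquad
\phi^{[j]}=D^j(\phi-\xi y')+\xi y^{(j+1)} .
\end{equation}
Here $D$ is the total derivative, $R_j=\pa R/\pa y^{(j)}$, and $y^{(n)}$ is replaced by $R$. By Lie's theorem there are at most $n+4$ independent symmetries \cite{Olver}. We can therefore work on a small domain $\Omega$ of the $(x,y)$ plane whose symmetry algebra $L$ does not grow when $\Omega$ is shrunk. Let $V\subset L$ consist of the fields with $\xi=0$, and put $k=\dim V$.

\begin{theorem}\label{main}
Let \eqref{ode} have the Painlev\'e property. Then either a substitution $Y=F(x,y)$ makes it linear, or $\dim L\le4$. In the second case a local transformation $(x,y)\to(\psi(x),F(x,y))$ takes $L$ to one of the following algebras.
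\begin{enumerate}
\item $k=0$: \ $\{0\}$; \ $\{\pa_x\}$; \ $\{\pa_x,\ x\pa_x-py\pa_y\}$ with $p=0,1$;\\
$\{\pa_x,\ x\pa_x-y\pa_y,\ x^2\pa_x+(\epsilon-2xy)\pa_y\}$ with $\epsilon=0,1$.
\item $k=1$: \ $\{\pa_y\}$; \ $\{\pa_x,\ e^{\lambda x}\pa_y\}$; \ $\{\pa_x,\ x\pa_x-py\pa_y,\ \pa_y\}$ with $p=0,1$;\\
$\{\pa_x,\ x\pa_x,\ x^2\pa_x+x\pa_y,\ \pa_y\}\sim gl(2)$.
\item $k=2$: \ $\{\pa_y,\ x\pa_y\}$; \ $\{\pa_x,\ x\pa_x,\ \pa_y,\ x\pa_y\}$;\\
$\{\pa_x,\ b_1\pa_y,\ b_2\pa_y\}$, where $b_1,b_2$ span the solutions of $b''+\lambda b'+\mu b=0$, with $\lambda,\mu$ constant.
\end{enumerate}
For $n\ge4$ every contact symmetry is a point symmetry.
\end{theorem}

\noindent Comments
\begin{enumerate}
\item A linear ODE has $\dim L=n+1$, $n+2$ or $n+4$ \cite{ML}. Hence no equation in our class has $4<\dim L\le n$.
\item Both four-dimensional algebras occur. The equation $yy''''-4y'y'''+3(y'')^2=0$, solved by $e^{ax+b}\sigma(x-x_0;0,g_3)$, has the solvable one in the variables $(x,\ln y)$. The algebra $gl(2)$ occurs in every even order $n\ge4$, as shown in Section 3.
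\item Both hypotheses are needed. The equation $y^{(n)}=(y^{(n-1)})^2$ has at least $n+1$ symmetries, but branched solutions. The equation $(n-1)y^{(n)}y^{(n-2)}=n(y^{(n-1)})^2$ has at least $n+2$ symmetries and rational solutions, but is not polynomial in the derivatives.
\end{enumerate}

\noindent{\bf Proof.} In Steps 1 and 2, functions of $y$ are treated as coefficients, so the degree counts only derivatives.

\medskip\noindent{\bf Step 1. Every monomial of $R$ has weight at most $n$.}
Suppose not. Let $s>0$ be the maximum of $(w-n)/(d-1)$ over the monomials with $d\ge2$. Since $w\le d(n-1)$, we have $s<n$. At a generic point put
\[
x=x_0+\varepsilon t,\qquad y=y_0+\varepsilon^{s}Y .
\]
A monomial acquires the factor $\varepsilon^{s(d-1)+n-w}$ relative to $Y^{(n)}$. All these exponents are nonnegative. As $\varepsilon\to0$ we obtain a nonlinear polynomial ODE with $B=-s$. Its solutions are single valued, by continuous dependence on $\varepsilon$ along closed paths (Painlev\'e's $\alpha$-method \cite{Ince}). This contradicts Theorem \ref{sob}.

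The bound $w\le n$ is preserved by all transformations $(x,y)\to(\psi(x),F(x,y))$. Note that a monomial of weight $n$ in $R$ has degree at least $2$.

\medskip\noindent{\bf Step 2. The form of a symmetry.}
Consider the monomial $y''y^{(n-1)}$ in \eqref{det}. It has weight $n+1$ and degree $2$. Its coefficient on the left is $-\binom{n+1}2\xi_y$, or $-3\xi_y$ if $n=3$. The terms of weight $n+1$ on the right, and those coming from $y'y^{(n)}=y'R$, have degree at least $3$. Hence $\xi=\xi(x)$, and $V$ is an ideal.

Let $\beta(x,y)$ be the coefficient of $y'y^{(n-1)}$ in $R$. The substitution $Y=F(x,y)$ changes it to $(nF_{yy}+\beta F_y)/F_y^2$. Choose $F$ so that this vanishes. Prolongation acts diagonally on the quadratic terms of weight $n$. So in the new variable the coefficient of $Y'Y^{(n-1)}$ in \eqref{det} gives $n\phi_{YY}=0$. Thus every symmetry has the form
\begin{equation}\label{aff}
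\hat X=\xi(x)\pa_x+\big(a(x)Y+b(x)\big)\pa_Y .
\end{equation}

A contact symmetry with characteristic $Q(x,y,y')$ satisfies $D^nQ=\sum_{j=0}^{n-1}R_jD^jQ$. Regrade by giving $y^{(j)}$ the grade $j-1$ for $j\ge1$. By Step 1, $R$ has grade at most $n-2$, so the right side has grade at most $n-1$. For $n\ge4$ the left side contains $y'''y^{(n-1)}$, of grade $n$, with coefficient a positive multiple of $Q_{y'y'}$. Hence $Q_{y'y'}=0$, and the symmetry is a point symmetry.

\medskip\noindent{\bf Step 3. Straightening $V$.}
Let $V\ne0$. We first arrange that $\pa_Y\in V$, keeping the form \eqref{aff}. If $V$ contains a field $b(x)\pa_Y\neq0$, we divide $Y$ by $b$.

If it does not, then $V$ is abelian, since its brackets have $a=0$. After a shift of $Y$, its elements are then of the form $a_0(x)Y\pa_Y$. The bracket of \eqref{aff} with such a field is $(\xi a_0'Y+a_0b)\pa_Y$, so $b=0$ throughout $L$. We replace $Y$ by $\ln Y$, which preserves \eqref{aff}, and are back in the first case.

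Now $Y$ itself does not occur in the equation, so the equation is polynomial. If it is linear, we are in the first alternative of the theorem. Assume that it is not. Among the monomials of highest degree $d\ge2$ choose one of highest weight $w$, with coefficient $g(x)$. Its coefficient in \eqref{det} gives
\begin{equation}\label{top}
\xi g'+\big((d-1)a+(n-w)\xi'\big)g=0 .
\end{equation}
In particular $\xi=0$ implies $a=0$. Hence $V=\{b(x)\pa_Y: Mb=0\}$ for a monic linear differential operator $M$ of order $k$.

\medskip\noindent{\bf Step 4. Reduction by $V$ preserves single valuedness.}
Invariance under $V$ means that $z=MY$ satisfies a nonlinear polynomial ODE of order $n-k$, on a small disc. We claim that its solutions are single valued. This needs proof, since $F$ is only defined locally.

Suppose that a solution $z$ continues along a closed path $\gamma$ based at $x_1$. Lift it to a solution $Y$. By adding a constant we may assume that $(x_1,Y(x_1))$ lies in the image of $\Omega$. Let $Y(x,c)$, $c\in\mathbb C^n$ small, be the nearby solutions, parametrized by their initial values. They all continue along $\gamma$.

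The corresponding solutions $y(x,c)$ of \eqref{ode} are meromorphic on $\Delta$. Deform $\gamma$ slightly so that $y(x,0)$ meets neither $\infty$ nor a pole of $R$ on it. The functions $\pa y/\pa c_j$ are then single valued along $\gamma$, and they span the solutions of the linearized equation. The symmetry $\pa_Y$ supplies the solution $Q=1/F_y(x,y(x,c))$ of that equation, so $Q$ is also single valued. Near $x_1$ we have
\[
Q\,\frac{\pa Y}{\pa c_j}=\frac{\pa y}{\pa c_j}.
\]
The branch $\tilde Y$ obtained after going round $\gamma$ satisfies the same identity. Therefore $\tilde Y=Y+b(x)$, with $b$ independent of $c$.

Thus translation by $b$ preserves the equation for $Y$. So does translation by any integer multiple of $b$ and, as the equation is polynomial, by any complex multiple. Hence $b\pa_Y\in V$ and $M\tilde Y=MY$. This proves the claim.

A monomial of degree $d$ and weight $w$ in $z$ has leading weight $w+kd$ in $Y$. So if $B$ is the Bureau number of the equation for $Y$, that of the equation for $z$ is $B+k$. Step 1 and Theorem \ref{sob} give
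\begin{equation}\label{Bk}
B\ge0,\qquad B+k\in\{1,2\}.
\end{equation}
In particular $k\le2$.

\medskip\noindent{\bf Step 5. Normal forms.}
We write $y$ for $Y$. The quotient $L/V$ is a finite-dimensional algebra of vector fields on a line. In a suitable coordinate it is spanned by the first $\ell\le3$ of $\pa_x,\ x\pa_x,\ x^2\pa_x$ \cite{Olver}. Let $\hat X_0,\hat X_1,\hat X_2$ be lifts to $L$. A substitution linear in $y$ gives $\hat X_0=\pa_x$. This settles $\ell\le1$, since for $\ell=1$ the space $\ker M$ is invariant under $d/dx$.

We shall use the following observation.

\smallskip
$(*)$ {\it The fields $\pa_x$, $x\pa_x-py\pa_y$ and $x^2\pa_x-2pxy\pa_y$ cannot all be symmetries if $p=0$, or if $p>0$ and $R$ is polynomial.}
\smallskip

\noindent Indeed, the first two force every monomial of $R$ to have degree at least $2$. The third preserves degrees, and its $\phi^{[n]}$ contains the term $-n(n-1+2p)y^{(n-1)}$, which nothing can cancel.

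Let $k=0$ and $\ell\ge2$. The commutation relations give
\begin{equation}\label{k0}
\hat X_1=x\pa_x+\phi(y)\pa_y,\quad
\hat X_2=x^2\pa_x+\big(2x\phi+\chi(y)\big)\pa_y,\quad
\phi\chi'-\chi\phi'=\chi .
\end{equation}
If $\phi=0$, then $\ell=2$ by $(*)$. Otherwise we can make $\phi=-y$. For $\ell=3$, $\chi$ is then a constant, which scales to $0$ or $1$.

Let $k\ge1$ and $\ell\ge2$. Applying \eqref{top} to $\hat X_0$ shows that $g$ is constant. So $a=-p\xi'$ throughout $L$, with $p=(n-w)/(d-1)\ge0$. The space $\ker M$ is invariant under $d/dx$ and $x\,d/dx$, so it consists of the polynomials of degree less than $k$.

In $\hat X_1=x\pa_x+(b-py)\pa_y$ we have $b'\in\ker M$. Thus $b$ is a multiple of $x^k$ modulo $\ker M$. Since $k+p>0$, we can remove it by adding a multiple of $x^k$ to $y$; this changes $\hat X_0$ only by an element of $V$. The equation is now homogeneous, so $p=B$. By \eqref{Bk}, $(k,p)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

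Finally, if $\ell=3$, then $[\hat X_2,x^{k-1}\pa_y]=(k-1+2p)x^k\pa_y$ must lie in $V$. This forces $(k,p)=(1,0)$. Modulo $V$, the bracket with $\hat X_0$ gives $\hat X_2=x^2\pa_x+Nx\pa_y$. Here $N\neq0$ by $(*)$, and we scale $N$ to $1$. \hfill$\Box$

\begin{corollary}\label{poly}
Let \eqref{ode} have the Painlev\'e property, with $R$ a nonlinear polynomial. Then $\dim L\le3$. After a change of $x$ and a substitution linear in $y$, either $L$ is one of
\[
\{0\},\ \ \{\pa_x\},\ \ \{\pa_y\},\ \ \{\pa_x,e^{\lambda x}\pa_y\},\ \
\{\pa_x,x\pa_x-By\pa_y\},\ \ \{\pa_x,x\pa_x-y\pa_y,\pa_y\},
\]
or
\begin{equation}\label{sl2}
L=\{\pa_x,\ x\pa_x-y\pa_y,\ x^2\pa_x+(N-2xy)\pa_y\},\qquad N\ne0 .
\end{equation}
\end{corollary}

\noindent{\bf Proof.} Since $B\ge1$, we have $\beta=0$. So \eqref{aff} and \eqref{top} hold with $Y=y$, and only substitutions linear in $y$ are needed. If $k\ge1$, then \eqref{Bk} gives $k=B=1$, and Step 5 applies.

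If $k=0$ and $\ell\ge2$, then \eqref{top} and a shift of $y$ give $\phi=-py$ in \eqref{k0}, with $p=B$. For $\ell=3$, $\chi$ is a constant $N$ and $(p-1)N=0$. By $(*)$, $N\ne0$. \hfill$\Box$

\section{Polynomial ODEs with a nonsolvable symmetry algebra}

We now consider polynomial equations with the Painlev\'e property and the algebra \eqref{sl2}. For $y=u'/u$ the group $SL(2)$ acts by
\[
u(x)\mapsto(cx+d)^N\,u\Big(\frac{ax+b}{cx+d}\Big).
\]
Let $\mathcal P_N$ be the space of polynomials of degree at most $N$, that is, of binary forms of degree $N$.

\begin{theorem}\label{fano}
After multiplying $y$ by a constant, $N$ is a positive integer dividing $n(n+1)$, and the solutions are exactly the functions $u'/u$ with $u$ in a smooth $SL(2)$-invariant subvariety $Z\subset\mathbb P(\mathcal P_N)$. The variety $Z$ is a Fano manifold of dimension $n$ and index $\iota=n(n+1)/N$, with the Betti numbers of $\mathbb P^n$.
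\end{theorem}

\noindent{\bf Proof.} Every solution is meromorphic on a disc. By invariance under affine maps of $x$ it is meromorphic on $\mathbb C$. By invariance under inversion it is rational.

Let $y(x,c)$ be the solution with initial values $c\in\mathbb C^n$ at $x=0$. Its Taylor coefficients are polynomials in $c$. The sets on which their Hankel matrix has rank at most $j$ are algebraic and exhaust $\mathbb C^n$. So one of them is $\mathbb C^n$, and $y(x,c)$ is rational in $(x,c)$.

Let $u(x,c)$ be the product of the distinct irreducible factors of its denominator. It has no zeros on $x=0$, so we may take $u(0,c)=1$. Invariance under dilations gives $u=1+\mu\,y(0)\,x+\cdots$ with $\mu$ constant. For generic $c$ the roots of $u$ are simple and are the poles of $y$. Invariance under translations therefore gives
\[
u(x+s,c)=u(s,c)\,u(x,c(s)),
\]
where $c(s)$ denotes the initial values at $s$. Differentiating at $x=0$ yields $u'/u=\mu y$.

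The solution $y=0$ is mapped by the group to $N/(x-1)$, which has a pole. So $\mu\ne0$, and we rescale $y$ to get $\mu=1$. Every solution is now the logarithmic derivative of a polynomial. Applied to $N/(x-1)$, this shows that $N$ is a positive integer. Applied to the inverted solution, it shows that $\deg u\le N$.

Let $Z\subset\mathbb P(\mathcal P_N)$ be the set of these polynomials. In the chart $u=1+c_1x+\dots+c_Nx^N$ it is the graph of a polynomial map of $(c_1,\dots,c_n)$. The translates of this chart cover $\mathbb P(\mathcal P_N)$. Hence $Z$ is closed, smooth and irreducible.

The fixed points of the dilations on $Z$ are monomials $x^m$. Put $E[y]=y^{(n)}-R$ and write
\[
E\big[m/x+\varepsilon x^{r-1}\big]=f(m)x^{-n-1}+\varepsilon\,G(r,m)x^{r-n-1}+O(\varepsilon^2).
\]
Here $f\neq0$ has degree at most $n+1$. The resonance polynomial $G$ is monic in $r$, has total degree $n$, and satisfies $G(0,m)=f'(m)$.

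A $\mathbb C^*$-action on a projective variety of dimension $j$ has at least $j+1$ fixed points. So $f$ has exactly $n+1$ roots, and they are integers
\[
0=m_0<m_1<\dots<m_n=N,\qquad m_i+m_{n-i}=N .
\]
By the Bia\l ynicki-Birula decomposition \cite{BiB}, $Z$ has the Betti numbers of $\mathbb P^n$. A generic $u$ has a simple root. Moving it to $0$ and taking the limit under dilations gives $m_1=1$.

The tangent space of $Z$ at $x^{m_i}$ is spanned by the $x^{m_i+r}$ with $r\in W_i$, where $W_i$ is the set of roots of $G(r,m_i)$. We have $W_0=\{1,\dots,n\}$, $W_{n-i}=-W_i$, and $\pm1\in W_i$ for $0<i<n$.

The cell $\{u\in Z:\deg u=m_i\}$ has dimension equal to the number of negative elements of $W_i$. Its closure has at most $i+1$ fixed points, so this number is at most $i$. Comparing $i$ with $n-i$ shows that it equals $i$.

The sum of the roots of $G$ is an affine function of $m$. From $W_0$ and $W_n$ we get
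\begin{equation}\label{sum}
\sum_{r\in W_i}r=\tfrac12n(n+1)-\iota\, m_i .
\end{equation}
Taking $i=1$ shows that $\iota$ is an integer.

The divisor $H=\{u(0)=0\}$ is a union of cells of dimensions $0,\dots,n-1$, so it is irreducible. It is reduced at the point $u=x$, because $-1\in W_1$. Its complement is $\mathbb C^n$, so $H$ generates ${\rm Pic}\,Z$. By \eqref{sum}, $-K_Z=\iota H$. \hfill$\Box$

\medskip
Thus $Z$ is a regular $SL(2)$-variety in the sense of Akyildiz and Carrell \cite{AC}. Write $W_1=\{-1\}\cup S$. Then $S$ is the set of $n-1$ positive resonances of the principal pole $y\sim1/(x-x_0)$. To state the list of equations, put $N_{(j)}=N(N-1)\cdots(N-j+1)$ and
\[
U_j=\frac{u^{(j)}}{N_{(j)}u},\qquad
K_{2j}=\frac12\sum_{i=0}^{2j}(-1)^i\binom{2j}{i}U_iU_{2j-i},
\]
\[
J=U_2U_4+2U_1U_2U_3-U_2^3-U_3^2-U_1^2U_4 .
\]
These are polynomials in $y=u'/u$ and its derivatives. Up to a constant factor, $u^2K_{2j}$ is the transvectant $(u,u)_{2j}$.

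\begin{theorem}\label{list}
The following ODEs for $y=u'/u$ have the Painlev\'e property and the symmetry algebra \eqref{sl2}.
\[
\begin{array}{llll}
 &\text{Equation}&(n,N)&S\\[2pt]
\text{(a)}&u^{(n+1)}=0&(n,n)&\{1,\dots,n-1\}\\
\text{(b)}&K_{n+1}=0&(n,n+1),\ n\text{ odd}&\{1,\dots,n-2,n\}\\
\text{(c)}&K_4=0&(3,6),\ (3,12)&\{1,4\},\ \{1,5\}\\
\text{(d)}&K_6=0&(5,10)&\{1,2,3,7\}\\
\text{(e)}&7K_6=50K_2K_4+90J&(5,10)&\{1,3,4,5\}
\end{array}
\]
Conversely, an equation normalized as in Theorem \ref{fano} is in this list if
\[
\text{(i) } \{1,\dots,n-2\}\subset S,\qquad\text{or (ii) }\max S\le n,\qquad\text{or (iii) }n\le5 .
\]
\end{theorem}

\noindent Comments
\begin{enumerate}
\item Case (a) is the Riccati chain. The four equations with $n=3$ are the cases of Chazy's class XII with parameter $2,3,4,5$ \cite{Chazy,G}. We have not found (d) or (e) in the literature.
\item The varieties $Z$ are all known. They are (a) $\mathbb P^n$, (b) a quadric, (c) the quintic del Pezzo and Mukai--Umemura threefolds \cite{MU}, (d) a linear section of the spinor tenfold \cite{K}, and (e) the adjoint variety of $G_2$.
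\item For even $N\ge4$, regard $K_N=0$ as an ODE of order $N$ for $u$. It is of the form \eqref{ode}, has polynomial solutions, and admits $gl(2)$. Here $\beta=1/u$, so by Step 2 a linearizing variable would have the form $A(x)u^{1-1/N}+C(x)$. This is branched at the movable simple zeros of $u$, which is impossible. Hence the bound $4$ in Theorem \ref{main} is attained in every even order $\ge4$.
\end{enumerate}

\noindent{\bf Proof.} The first statement is proved in the Appendix. For the converse we need three relations.

\medskip\noindent{\bf The product of the resonances.} Evaluating $G(0,m)=f'(m)$ at $m=0$ and $m=1$ gives a relation of classical type (see \cite{S2}):
\begin{equation}\label{prod}
\frac1{n!}\prod_{r\in S}r=\prod_{i=2}^n\Big(1-\frac1{m_i}\Big).
\end{equation}

\noindent{\bf Invariance.} At $x=0$ the third field of \eqref{sl2} acts as $\Lambda=\sum_j jU_{j-1}\,\pa/\pa U_j$, with $U_0=1$. So if $N>n$, then $E$ is a polynomial of weight $n+1$ in the $U_j$, where $U_j$ has weight $j$, and $\Lambda E=0$.

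\medskip\noindent{\bf A fixed point formula.} The holomorphic Lefschetz formula for the $\chi_y$-genus \cite{Ko} gives
\[
\sum_{i=0}^n\prod_{r\in W_i}\frac{1-sq^r}{1-q^r}=1+s+\dots+s^n .
\]
Put $s=q^2$. The terms with $-2\in W_i$ vanish. Let $I$ be the set of $i\ge1$ with $-2\notin W_i$; it contains $1$. Moving the term $i=0$ to the right and dividing by $-q$, we obtain
\begin{equation}\label{two}
\sum_{i\in I}T_i=\frac{(1-q^n)(1-q^{n+1})}{(1-q)(1-q^2)},
\end{equation}
where
\[
T_i=q^{2i-2}\prod_{a\ge3,\ -a\in W_i}\frac{1-q^{a-2}}{1-q^a}\ \prod_{r>0,\ r\in W_i}\frac{1-q^{r+2}}{1-q^r}.
\]

Let $\rho$ be the least positive integer not in $S$, so that $2\le\rho\le n$. If $\rho=n$, then \eqref{sum} gives $N=n$, so $Z=\mathbb P^n$ and we have (a). Assume from now on that $\rho<n$. The right side of \eqref{two} minus $T_1$ is $q^\rho+O(q^{\rho+1})$, while $T_i=q^{2i-2}(1+O(q))$. Hence
\begin{equation}\label{even}
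\rho\ \text{is even},\qquad \rho/2+1\in I .
\end{equation}

\medskip\noindent{\bf Case (i).} Here $\rho=n-1$, so $n=2\kappa+1$. By \eqref{sum}, $S=\{1,\dots,n-2,r_*\}$ with $r_*=2n-\iota\ge n$. In particular $N>n$. The right side of \eqref{prod} is
\[
\frac{N-2}{N}\prod_{i=2}^\kappa\Big(1-\frac{N-1}{m_i(N-m_i)}\Big).
\]
It increases strictly with each $m_i$ in the range $i\le m_i<N/2$. When all $m_i=i$ it equals
\[
\frac{N-\kappa-1}{\kappa N}=\frac{r_*}{n(n-1)},
\]
which is the left side of \eqref{prod}. So $m_i=i$ for $i\le\kappa$. The cell $\{\deg u=\kappa\}$ has dimension $\kappa$, and therefore contains all polynomials of degree $\kappa$.

It follows that $E$ lies in the ideal generated by the $U_j$ with $j>\kappa$. As $E$ has weight $2\kappa+2$,
\[
E=e\,U_{\kappa+1}^2+\sum_{j>\kappa}U_jE_j,\qquad e\in\mathbb C,\quad E_j\in\mathbb C[U_1,\dots,U_\kappa].
\]
In $\Lambda E=0$, the terms involving only $U_1,\dots,U_\kappa$ give $E_{\kappa+1}=0$. The coefficients of $U_{\kappa+1},U_{\kappa+2},\dots$ then determine $E_{\kappa+2},E_{\kappa+3},\dots$ from $e$. So $E$ is unique up to a factor, and the equation is $K_{n+1}=0$. If $n=3$, then $N=4$, $6$ or $12$, which gives (b) and (c).

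Let $\kappa\ge2$. The linearization of $K_{n+1}$ at $u=x^j$ annihilates $x^i$ whenever $i+j\le n$. Hence, for $j\le\kappa$, the set $W_j$ contains all nonzero integers from $-j$ to $n-2j$. With $W_{n-j}=-W_j$ and \eqref{even}, this gives $I=\{1,\kappa+1\}$. Solving \eqref{two} for $T_{\kappa+1}$ yields
\[
\prod_{a\ge3,\ a\in W_\kappa}\frac{1-q^{a-2}}{1-q^a}
=\frac{(1-q^2)(1-q^n)(1-q^{r_*-n+1})}{(1-q^{\kappa+1})(1-q^{\kappa+2})(1-q^{r_*})}.
\]
The polynomials $1-q^j$ are multiplicatively independent, and $1-q^2$ has a positive exponent on the right. Therefore $4\in W_\kappa$.

So the linearization at $x^\kappa$ annihilates $x^{\kappa+4}$. This condition reads
\[
\alpha_\kappa-2\alpha_{\kappa-1}+\alpha_{\kappa-2}=0,\qquad
\alpha_j=\binom{n+1}{j}\frac1{N_{(j)}N_{(n+1-j)}} .
\]
With $h=N-n-1\ge0$ we have
\[
\frac{\alpha_\kappa}{\alpha_{\kappa-1}}=1+\frac{3h}{\kappa(h+\kappa+3)},\qquad
\frac{\alpha_{\kappa-2}}{\alpha_{\kappa-1}}=1-\frac{5h}{(\kappa+4)(h+\kappa-1)} .
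\]
Hence either $h=0$, which is (b), or $(6-\kappa)h=\kappa^2+3\kappa+6$. The latter gives
\[
(n,N)=(5,10),\ (7,16),\ (9,27),\ (11,58).
\]
Only in the first pair does $N$ divide $n(n+1)$. This is (d).

\medskip\noindent{\bf Case (ii).} Here $S=\{1,\dots,n\}\setminus\{\rho\}$ and $\iota=\rho+1$. We show that $Z$ is homogeneous.

Consider the vector field $v=\pa/\pa c_n$ on $Z\setminus H$. Near the point $u=x$, use the local coordinates $z_r$, $r\in W_1$, where $z_r$ is the coefficient of $x^{1+r}$ divided by that of $x$. Then $z_r$ has weight $r$ under dilations, and $H=\{z_{-1}=0\}$. The function $v(z_r)$ has weight $r-n\le0$. Every Laurent monomial with a pole along $H$ has positive weight. So $v$ is regular near $u=x$ and, as $H$ is irreducible, on all of $Z$.

The generator of translations vanishes at $u=1$, and its linear part there is a single Jordan block. Hence $v$ and its iterated brackets with this generator span the tangent space at $u=1$. This point lies in the closure of every $SL(2)$-orbit, so ${\rm Aut}(Z)$ acts transitively.

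Being Fano, $Z$ is a generalized flag variety \cite{BR}. The flag varieties with the Betti numbers of $\mathbb P^n$ are $\mathbb P^n$, the odd-dimensional quadrics, and the five-dimensional adjoint variety of $G_2$. Their indices are $n+1$, $n$ and $3$. The first two give $\rho\ge n-1$ and have been treated. The third gives $n=5$, $N=10$ and $S=\{1,3,4,5\}$.

A polynomial in $\ker\Lambda$ is determined by its restriction to $U_1=0$. So in this last case the equation has the form
\[
K_6+\lambda K_2K_4+\mu J+\nu K_2^3=0 .
\]
Since $u=x$ is a solution, $\nu=0$. The linearization at $u=x$, applied to $x^j$, is proportional to
\[
j(j-1)(j-2)\Big[(j-3)(j-4)(j-8)-\tfrac3{10}\lambda\big(j-\tfrac{29}5\big)-\tfrac3{10}\mu(j-3)\Big].
\]
It must vanish for $j=4,5,6$. This gives $\lambda=-50/7$ and $\mu=-90/7$, which is (e).

\medskip\noindent{\bf Case (iii).} For $n=3$ condition (i) always holds.

For $n=4$ we have $m_2=N/2$, so $N=4$, $10$ or $20$. Relation \eqref{prod} becomes $\prod r=24(1-2/N)^2$. This is an integer only for $N=4$, which is (a).

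For $n=5$, suppose that (i) and (ii) both fail. Then $\rho=2$ by \eqref{even}. Relation \eqref{sum} leaves three possibilities, and in each of them \eqref{prod} determines $m_2(N-m_2)$:
\[
\begin{array}{c|ccc}
S&\{1,3,4,6\}&\{1,3,4,7\}&\{1,3,5,6\}\\ \hline
N&15&30&30\\
m_2(N-m_2)&91/2&116&1624/11
\end{array}
\]
None of these gives an integer $m_2$. \hfill$\Box$

\section{Conclusions}

For ODEs \eqref{ode} of any order $n\ge3$ with the Painlev\'e property we have established the following.
\begin{enumerate}
\item Five or more point symmetries imply linearizability. The algebra of a nonlinearizable equation is one of those listed in Theorem \ref{main}.
\item A nonlinear polynomial equation has at most three point symmetries. If its algebra is solvable, then in suitable variables it is spanned by a translation of $x$, a dilation and a shift of $y$, or by some of these. This accounts in all orders for the pattern seen in the polynomial examples of \cite{LSW}.
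\item A nonlinear polynomial equation with a nonsolvable algebra cannot define a new transcendent. In suitable variables all its solutions are rational.
\end{enumerate}
Two limitations should be stated. We assume the Painlev\'e property itself, and not only that the Painlev\'e test is passed. Also, while Theorems \ref{main} and \ref{fano} hold in all orders, we have not proved that the list in Theorem \ref{list} is complete for $n\ge6$. A further equation would need $\max S>n$ and an even $\rho\le n-2$.

\appendix
\section*{Appendix}

We prove the first statement of Theorem \ref{list}. Invariance under \eqref{sl2} is clear for (a). In the other cases it holds because the equation is homogeneous and annihilated by $\Lambda$. By Corollary \ref{poly} there are no further symmetries once the Painlev\'e property is known.

The Taylor coefficients of $u/u(0)$ are polynomials in the $n$ initial values of $y$. So all solutions $u$ lie in $\mathcal P_N$ as soon as an $n$-dimensional subvariety of $\mathbb P(\mathcal P_N)$ consists of solutions. Such a subvariety is evident in (a) and (b).

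\medskip\noindent{\bf Equations (c).} The octahedral sextic and the icosahedral form of degree $12$ satisfy $(u,u)_4=0$ \cite{Klein}. Their stabilizers are finite, so their orbits have dimension $3$.

\medskip\noindent{\bf Equation (d).} The spinor tenfold $\mathbb S\subset\mathbb P^{15}$ has degree $12$, and its Picard group is generated by the hyperplane class. It is cut out by ten quadrics, which span the vector representation of $Spin(10)$ \cite{K}. Under the principal $SL(2)$, the half-spin representation is $\mathcal P_{10}\oplus\mathcal P_4$ and the vector representation is $\mathcal P_8\oplus\mathcal P_0$.

The intersection $\mathbb S\cap\mathbb P(\mathcal P_{10})$ has dimension at least $5$. By equivariance its equations are constant multiples of $(u,u)_6$ and $(u,u)_{10}$. The first constant is not zero. Otherwise $\mathbb S$ would contain a nine-dimensional quadric, whereas the degree of every divisor on $\mathbb S$ is divisible by $12$. So the intersection consists of solutions of $K_6=0$.

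\medskip\noindent{\bf Equation (e).} Under the principal $SL(2)$ we have $\mathfrak g_2=\mathcal P_{10}\oplus\mathcal P_2$. Let $X\subset\mathbb P(\mathfrak g_2)$ be the adjoint variety, and let $u$ denote the component in $\mathcal P_{10}$. The big cell of $X$ is $\{u(0)\ne0\}$. Its coordinates correspond to the roots
\[
\alpha_2,\quad\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad3\alpha_1+\alpha_2,\quad3\alpha_1+2\alpha_2,
\]
and have weights $1,\dots,5$.

Consecutive roots in this list differ by a simple root. So the linear part of the translation field at the origin of the cell is a single Jordan block. Hence the values of $y,\dots,y^{(4)}$ at $x=0$ are polynomial coordinates on the cell, and $y^{(5)}$ is a polynomial in them. This defines an invariant fifth order equation with rational solutions. The line joining the two highest root vectors lies in $X$ and gives $u=1+cx$. So the normalization agrees with Theorem \ref{fano}, and $N=10$.

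A regular nilpotent element has only one zero on $X$. Therefore the $SL(2)$-translates of the big cell cover $X$, and $Z\cong X$. The elements of each $W_i$ are then heights of roots of $G_2$, so $\max S\le5$. By Case (ii), the equation is (e).

\end{document}
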